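\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\Res}{Res}
\begin{document}

{\large \bfseries A short proof of the topological recursion for double Hurwitz numbers}

\bigskip

Double Hurwitz numbers count covers of the sphere whose branching is simple except over two points. Do and Karev showed that they obey the topological recursion, provided that their generating functions satisfy the linear loop equations. This hypothesis was later verified by Borot, Do, Karev, Lewa\'{n}ski and Moskovsky.

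\medskip

We derive the theorem of Do and Karev from a single commutator, which exhibits the quadratic loop equations as the image of the linear ones under a linear operator. Exponentiating that commutator gives a short proof of the hypothesis as well. The only fact about Hurwitz numbers that enters is the cut-and-join equation.

\bigskip
\hrule
\tableofcontents
\setlength{\parskip}{4pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Double Hurwitz numbers}

Bouchard and Mari\~{n}o predicted that the topological recursion of Chekhov, Eynard and Orantin computes the number of covers of the sphere with one non-simple branch point~\cite{bou-mar, eyn-ora}. Eynard, Mulase and Safnuk confirmed this~\cite{eyn-mul-saf}. Allowing a second such point leads to the double Hurwitz numbers, whose structure was studied by Goulden, Jackson and Vakil~\cite{gou-jac-vak}. Do and Karev proposed that the recursion persists once the ramification over the second point is summed against weights~\cite{do-kar}.

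\begin{definition}
Let $P(z) = q_1 z + \cdots + q_d z^d$ be a complex polynomial of degree $d \geq 1$, and put $q_j = 0$ for $j > d$. The \emph{double Hurwitz number} $DH_{g,n}(\mu_1, \ldots, \mu_n) \in \C[s]$ is the sum of
\[
\frac{q_{\lambda_1} \cdots q_{\lambda_\ell}}{|\mathrm{Aut}\, f|} \, \frac{s^m}{m!}
\]
over connected genus $g$ covers $f$ of $\mathbb{CP}^1$ with $n$ labelled poles of orders $\mu_1, \ldots, \mu_n$, any profile $(\lambda_1, \ldots, \lambda_\ell)$ over 0, and otherwise only simple branching, over $m = 2g-2+n+\ell$ prescribed points. Automorphisms are required to fix the poles. The \emph{free energies} are
\[
F_{g,n} = \sum_{\mu_1, \ldots, \mu_n \geq 1} DH_{g,n}(\mu_1, \ldots, \mu_n) \, x_1^{\mu_1} \cdots x_n^{\mu_n}.
\]
\end{definition}

\subsection{The main theorem}

The relevant spectral curve is
\[
x = z e^{-sP(z)}, \qquad y = P(z), \qquad \text{for which} \quad \frac{\dd x}{x} = Q(z) \frac{\dd z}{z} \quad \text{with} \quad Q(z) = 1 - szP'(z).
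\]
Its \emph{branch points} are the zeroes of $Q$. As in~\cite{do-kar}, we consider values $s \neq 0$ for which these are simple. We call such values \emph{admissible}, and they exclude only finitely many $s$. Near a branch point, $z \mapsto \bar z$ denotes the non-trivial involution that preserves $x$. We put $x_i = x(z_i)$ and $y_i = y(z_i)$, and identify a function of $z$ with its Laurent expansion in $x$ at the origin.

Write $S = \{1, \ldots, n\}$ and $\zz_I = (z_i)_{i \in I}$. The topological recursion starts from $\omega_{0,1} = y \, \dd x / x$ and $\omega_{0,2} = \dd z_1 \, \dd z_2 / (z_1-z_2)^2$. For $2g-1+n > 0$, it sets
\begin{multline} \label{eq:TR}
\omega_{g,n+1}(z_0, \zz_S) = \sum_{Q(a) = 0} \Res_{z=a} \frac{\dd z_0}{z_0 - z} \, \frac{1}{\omega_{0,1}(z) - \omega_{0,1}(\bar z)} \bigg[ \omega_{g-1,n+2}(z, \bar z, \zz_S) \\
+ \sum_{\substack{g_1+g_2 = g \\ I \sqcup J = S}}^{\circ} \omega_{g_1,|I|+1}(z, \zz_I) \, \omega_{g_2,|J|+1}(\bar z, \zz_J) \bigg],
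\end{multline}
where $\circ$ omits the two terms containing $\omega_{0,1}$, and terms of negative genus are zero.

\begin{definition}
The \emph{linear loop equations} are the following assertions, for all admissible $s$ and $2g-2+n > 0$.
\begin{itemize}
\item The series $F_{g,n}$ is a rational function of $(z_1, \ldots, z_n) \in (\mathbb{CP}^1)^n$, regular unless some $z_i$ is a branch point.
\item The sum $F_{g,n}(z_1, z_2, \ldots, z_n) + F_{g,n}(\bar z_1, z_2, \ldots, z_n)$ is holomorphic in $z_1$ at each branch point.
\end{itemize}
\end{definition}

\begin{theorem}[Do--Karev~\cite{do-kar}] \label{thm:main}
The linear loop equations imply that $\omega_{g,n} = \dd_1 \cdots \dd_n F_{g,n}$ for all admissible $s$ and all $(g,n) \neq (0,2)$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The same setting also yields its hypothesis, so that the conclusion is obtained unconditionally.

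\begin{theorem}[Borot--Do--Karev--Lewa\'{n}ski--Moskovsky~\cite{bdklm}] \label{thm:lle}
The linear loop equations hold.
\end{theorem}

\subsection{Relation to earlier proofs}

Do and Karev follow the method of~\cite{eyn-mul-saf}. They expand the cut-and-join equation into a relation among the $F_{g,n}$, symmetrise it at a branch point, and match the result with equation~\eqref{eq:TR} term by term. This takes an induction, separate calculations of $F_{0,3}$ and $F_{1,1}$, a lemma for the terms that couple two variables, and a lemma that recovers $\omega_{g,n}$ from an $s$-derivative. The most economical version of the method known to us is outlined in~\cite{dlps, dkps} for orbifold and monotone Hurwitz numbers. There, the symmetrised $n$-point relation is recognised as the quadratic loop equation of~\cite{bor-eyn-ora, bor-sha}.

We also pass through the quadratic loop equation, but we never form the general $n$-point relation. Instead, we keep one variable $x$ and record the others in formal variables $p_1, p_2, \ldots$. The linear loop equations are then a property of a series $A(x)$, and the quadratic ones amount to the same property of a series $B(x)$. The two series satisfy
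\[
\frac{\h}{2} \, x \frac{\partial B}{\partial x} = \frac{\partial A}{\partial s} - LA,
\]
where $L$ is a linear operator that does not involve $x$. So the property passes from $A$ to $B$ for all $g$ and $n$ at once, with no need to examine the terms of $L$. The commutator behind this identity is well known; see Frenkel and Wang~\cite{fre-wan}. The passage from the loop equations to equation~\eqref{eq:TR} is the standard one of~\cite{bor-eyn-ora, bor-sha}, and we include it in full.

Theorem~\ref{thm:lle} was first proved by an intricate analysis in the semi-infinite wedge space~\cite{bdklm}. Bychkov, Dunin-Barkowski, Kazarian and Shadrin obtained far more general results from closed formulas that are sums over graphs~\cite{bdks1, bdks2}. With Alexandrov, they later gave a proof resting on the $x$--$y$ duality theorem for logarithmic topological recursion~\cite{abdks}. We borrow from~\cite{bdks1} the idea of combining Lagrange inversion with the bosonic form of a conjugation formula of Okounkov and Pandharipande~\cite{oko-pan}. Relations that transform one variable at a time appear in~\cite{bdks3}. Our simplification is to conjugate only once and to absorb all other variables into a linear operator that need not be computed. No graphs arise, and there are no diagonal poles to cancel.

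\begin{itemize}
\item In Section~\ref{sec:combinatorics}, we derive the identity relating $A$ and $B$ and read off the two unstable cases.
\item In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main}.
\item In Section~\ref{sec:lle}, which is not needed for Theorem~\ref{thm:main}, we prove Theorem~\ref{thm:lle}.
\end{itemize}

\section{Combinatorics of the cut-and-join operator} \label{sec:combinatorics}

\subsection{Cut-and-join equation}

We work with formal series in $p_1, p_2, \ldots$, where $p_k$ has degree $k$, and write $p_\mu = p_{\mu_1} \cdots p_{\mu_n}$. Define
\[
Z = \exp \bigg[ \sum_{g \geq 0, \, n \geq 1} \frac{\h^{2g-2+n}}{n!} \sum_{\mu_1, \ldots, \mu_n \geq 1} DH_{g,n}(\mu_1, \ldots, \mu_n) \, p_\mu \bigg].
\]
Let $\alpha_k = k \frac{\partial}{\partial p_k}$ and $\alpha_{-k} = p_k$ for $k \geq 1$, and let $\alpha_0 = 0$. Thus $[\alpha_k, \alpha_l] = k \delta_{k+l,0}$. Colons denote normal ordering, in which the operators of positive index are placed on the right. The \emph{cut-and-join operator} is
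\[
M = \frac{1}{2} \sum_{i,j \geq 1} \big( \alpha_{-i} \alpha_{-j} \alpha_{i+j} + \alpha_{-i-j} \alpha_i \alpha_j \big) = \frac{1}{6} \sum_{i+j+k = 0} \no{\alpha_i \alpha_j \alpha_k}.
\]
The following classical statement goes back to Goulden and Jackson~\cite{gou-jac}.

\begin{proposition}[Cut-and-join equation] \label{prop:cutjoin}
We have $Z = e^{s \h M} Z_0$, where $Z_0 = \exp \big( \sum_k \frac{q_k p_k}{k \h} \big)$.
\end{proposition}

\begin{proof}
By the monodromy description of covers and the exponential formula,
\[
Z = \sum_{N, m \geq 0} \frac{(s\h)^m}{N! \, m!} \sum_{\rho, \tau_1, \ldots, \tau_m} \h^{-\ell(\rho)} \, q_\rho \, p_{\rho \tau_1 \cdots \tau_m}.
\]
Here $\rho$ runs over permutations of $N$ letters, $\ell(\rho)$ is its number of cycles, the $\tau_i$ run over transpositions, and a permutation in a subscript stands for its cycle type. The terms with $m = 0$ sum to $Z_0$. A transposition either cuts one cycle or joins two, and counting the possibilities gives $\sum_\tau p_{\rho\tau} = M p_\rho$.
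\end{proof}

\subsection{Generating functions}

Throughout, $\partial_s$ is taken with $x$ and the $x_i$ fixed. Put $D = x \partial_x$ and $D_i = x_i \partial_{x_i}$. Differentiating $\log x = \log z - sP(z)$ gives
\begin{equation} \label{eq:flow}
D = \frac{z}{Q(z)} \, \partial_z \qquad \text{and} \qquad \partial_s z = y \, Dz.
\end{equation}
Let $\alpha(x) = \sum_{k \in \mathbb{Z}} \alpha_k x^k$, and let $\nabla(x) = \sum_{k \geq 1} \alpha_k x^k$, which is a derivation. The two series of interest are
\[
A = Z^{-1} \alpha(x) Z = \nabla(x) \log Z + \sum_{k \geq 1} p_k x^{-k} \qquad \text{and} \qquad B = Z^{-1} \no{\alpha(x)^2} Z = A^2 + \nabla(x)^2 \log Z.
\]
To express them through the free energies, define
\begin{align*}
W_{g,n} &= D_1 \cdots D_n F_{g,n} + \delta_{g,0} \delta_{n,2} \frac{x_1 x_2}{(x_1-x_2)^2}, \\
H_{g,n}(z, z') &= W_{g-1,n+2}(z, z', \zz_S) + \sum_{\substack{g_1+g_2 = g \\ I \sqcup J = S}} W_{g_1,|I|+1}(z, \zz_I) \, W_{g_2,|J|+1}(z', \zz_J), \\
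B_{g,n}(z) &= \bigg[ H_{g,n}(z,z') - \delta_{g,1} \delta_{n,0} \frac{x x'}{(x-x')^2} \bigg]_{z' = z},
\end{align*}
where $x' = x(z')$. Since $\nabla(x_1) \sum_k p_k x^{-k}$ is the expansion of $x x_1 / (x-x_1)^2$ in powers of $x_1$, the Leibniz rule gives
\begin{equation} \label{eq:expand}
\begin{aligned}
\nabla(x_1) \cdots \nabla(x_n) A \big|_{p=0} &= \sum_{g \geq 0} \h^{2g-1+n} \, W_{g,n+1}(z, \zz_S), \\
\nabla(x_1) \cdots \nabla(x_n) B \big|_{p=0} &= \sum_{g \geq 0} \h^{2g-2+n} \, B_{g,n}(z).
\end{aligned}
\end{equation}
By a \emph{coefficient} of $A$ or $B$, we mean the coefficient of a monomial $\h^r p_\mu$, which lies in $\C[s]((x))$. Up to numerical factors, these are the Taylor coefficients in $\xx_S$ of the $W_{g,n+1}$ and the $B_{g,n}$, respectively.

\begin{proposition} \label{prop:key}
Let $L = \h M + \h \sum_{i,j \geq 1} p_{i+j} (\alpha_i \log Z) \, \alpha_j$. Then
\begin{equation} \label{eq:key}
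\frac{\h}{2} \, DB = (\partial_s - L) A.
\end{equation}
In particular, each coefficient of $DB$ is a finite $\C[s]$-linear combination of coefficients of $A$ and $\partial_s A$.
\end{proposition}

\begin{proof}
The commutation relations give $[\alpha_k, M] = \frac{k}{2} \sum_{i+j=k} \no{\alpha_i \alpha_j}$, that is, $[\alpha(x), M] = \frac{1}{2} D \no{\alpha(x)^2}$. As $\partial_s - \h M$ annihilates $Z$, it follows that
\[
(\partial_s - \h M) \, \alpha(x) Z = \frac{\h}{2} \, D \no{\alpha(x)^2} Z.
\]
For the same reason, the Leibniz rule gives, for any series $f$,
\begin{equation} \label{eq:L}
(\partial_s - \h M)(Zf) = Z \, (\partial_s - L) f.
\end{equation}
Taking $f = A$ proves equation~\eqref{eq:key}. The last assertion holds because $L$ does not involve $x$ and lowers neither the degree in $p$ nor the power of $\h$.
\end{proof}

The lowest orders of equation~\eqref{eq:key} recover the known unstable cases~\cite{gou-jac-vak, do-kar}.

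\begin{proposition} \label{prop:unstable}
We have $W_{0,1}(z) = y$ and $\displaystyle W_{0,2}(z,z_1) = \frac{z z_1}{Q(z) Q(z_1) (z-z_1)^2}$.
\end{proposition}

\begin{proof}
In equation~\eqref{eq:key}, set $p = 0$ and take the coefficient of $\h^{-1}$. Separately, apply $\nabla(x_1)$, set $p = 0$ and take the coefficient of $\h^0$. The results are
\[
\partial_s W_{0,1} = W_{0,1} \, D W_{0,1} \qquad \text{and} \qquad \partial_s W_{0,2} = D \big( W_{0,1}(z) W_{0,2} \big) + D_1 \big( W_{0,1}(z_1) W_{0,2} \big).
\]
These determine both series, order by order in $s$, from their values $P(x)$ and $x x_1 / (x-x_1)^2$ at $s = 0$. The stated formulas have these initial values, and $y$ solves the first equation by~\eqref{eq:flow}. The formula for $W_{0,2}$ equals $D D_1 f$ with $f = \log(1 - z_1/z)$. By~\eqref{eq:flow} we have $\partial_s f = y Df + y_1 D_1 f$, and applying $D D_1$ gives the second equation.
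\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

\subsection{Odd principal parts}

Say that a meromorphic function $f$ has \emph{odd principal part} at a branch point if $f(z) + f(\bar z)$ is holomorphic there. This is automatic when the pole is at most simple.

\begin{definition}
Let $\V$ be the $\C[s]$-module of those $f \in \C[s, z^{\pm 1}, Q^{-1}]$ that have odd principal part at every branch point, for every admissible $s$.
\end{definition}

\begin{lemma} \label{lem:odd}
A meromorphic function $f$ has odd principal part at a branch point if and only if $Df$ does. Furthermore, $\partial_s \V \subseteq \V$.
\end{lemma}

\begin{proof}
Near a branch point and an admissible value of $s$, choose holomorphic coordinates $(t,s)$ in which $x = c(s) + t^2$. Note that $c(s) \neq 0$. The involution is $t \mapsto -t$, so the condition on $f$ is that no negative even power of $t$ occurs. In these coordinates,
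\[
D = \frac{x}{2t} \, \partial_t \qquad \text{and} \qquad \partial_s = \partial_s \big|_t - \frac{c'(s)}{2t} \, \partial_t.
\]
The operator $\frac{1}{2t} \partial_t$ sends $t^j$ to $\frac{j}{2} t^{j-2}$, so its output contains a negative even power exactly when its input does. The same is true of multiplication by the even unit $x$, while $\partial_s|_t$ creates no new powers of $t$. Finally, $\partial_s$ preserves $\C[s, z^{\pm 1}, Q^{-1}]$ by~\eqref{eq:flow}.
\end{proof}

\begin{lemma} \label{lem:A}
The linear loop equations imply that every coefficient of $A$ lies in $\V$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:unstable}, the coefficients coming from $W_{0,1}$ and $W_{0,2}$ lie in $Q^{-1} \C[s, z^{\pm 1}] \subseteq \V$. The others have odd principal parts by hypothesis and Lemma~\ref{lem:odd}, so only their dependence on $s$ needs comment. For each admissible $s$, there is an $N$ such that $F_{g,n} \prod_i Q(z_i)^N$ is a polynomial of degree at most $dN$ in each $z_i$. Some $N$ serves for infinitely many $s$. It then serves for all $s$, since the Taylor coefficients of this product are polynomials in $s$. So the product lies in $\C[s, z_1, \ldots, z_n]$.
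\end{proof}

\subsection{From loop equations to topological recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unstable}, the multidifferentials $W_{g,n} \prod_i \dd x_i / x_i$ agree with $\omega_{g,n}$ for $(g,n) = (0,1)$ and $(0,2)$. So it suffices to show that they satisfy equation~\eqref{eq:TR}.

Let $2g-1+n > 0$, fix $\zz_S$ near the origin, and abbreviate $W(z) = W_{g,n+1}(z, \zz_S)$. We use the quadratic loop equation, proved as Lemma~\ref{lem:qle} below, which says that $H_{g,n}(z, \bar z)$ is holomorphic at each branch point $a$. Let $H^\circ(z)$ be $H_{g,n}(z, \bar z)$ without its two terms $y(z) W(\bar z)$ and $y(\bar z) W(z)$. Then
\[
H^\circ(z) - \big( y(z) - y(\bar z) \big) W(z) = H_{g,n}(z, \bar z) - y(z) \big( W(z) + W(\bar z) \big)
\]
is holomorphic at $a$. Since $P'(a) = 1/(sa) \neq 0$, the zero of $y(z) - y(\bar z)$ at $a$ is simple, so it is cancelled by that of $\dd x$. Therefore
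\[
\frac{H^\circ(z)}{y(z) - y(\bar z)} \frac{\dd x}{x} - W(z) \frac{\dd x}{x}
\]
is holomorphic at $a$. By hypothesis, $W(z) \, \dd x / x$ is a rational form on $\mathbb{CP}^1$ with poles only at the branch points. The residue theorem now gives
\[
W(z_0) \frac{\dd x_0}{x_0} = \sum_a \Res_{z=a} \frac{\dd z_0}{z_0 - z} \, W(z) \frac{\dd x}{x} = \sum_a \Res_{z=a} \frac{\dd z_0}{z_0 - z} \, \frac{H^\circ(z)}{y(z) - y(\bar z)} \frac{\dd x}{x}.
\]
After multiplication by $\prod_{i \in S} \dd x_i / x_i$, this is equation~\eqref{eq:TR}.
\end{proof}

It remains to supply the lemma, which is where equation~\eqref{eq:key} does its work.

\begin{lemma}[Quadratic loop equation] \label{lem:qle}
The linear loop equations imply that $H_{g,n}(z, \bar z)$ is holomorphic at each branch point $a$, for $\zz_S$ near the origin.
\end{lemma}

\begin{proof}
The coefficients of $A$ lie in $\V$ by Lemma~\ref{lem:A}. Hence so do those of $DB$, by Proposition~\ref{prop:key} and Lemma~\ref{lem:odd}. These are the Taylor coefficients in $\xx_S$ of the functions $DB_{g,n}$, and $B_{g,n}$ is meromorphic on $\C^{n+1}$ by hypothesis and Proposition~\ref{prop:unstable}. So Lemma~\ref{lem:odd} shows that $B_{g,n}(z) + B_{g,n}(\bar z)$ is holomorphic at $a$.

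It is now enough to see that $B_{g,n}(z) + B_{g,n}(\bar z) + 2 H_{g,n}(z, \bar z)$ is holomorphic at $a$. As $H_{g,n}$ is symmetric, this is the value at $z' = z$ of
\begin{equation} \label{eq:four}
H_{g,n}(z, z') + H_{g,n}(\bar z, z') + H_{g,n}(z, \bar z') + H_{g,n}(\bar z, \bar z') - \delta_{g,1} \delta_{n,0} \frac{2 x x'}{(x-x')^2}.
\end{equation}
Use local coordinates with $x = c + t^2$ and $x' = c + t'^2$. Each term of $H_{g,n}$ other than $W_{0,2}(z,z')$ is a Laurent series in $t$ and $t'$ with no negative even power of either. Its sum over the four sign changes is therefore holomorphic. The term $W_{0,2}(z,z')$ occurs only for $(g,n) = (1,0)$. By Proposition~\ref{prop:unstable}, it equals $\frac{x x'}{4 t t'} \big( (t-t')^{-2} + h(t,t') \big)$ with $h$ holomorphic. Up to a holomorphic function, its sum over the four sign changes is
\[
\frac{x x'}{2 t t'} \bigg( \frac{1}{(t-t')^2} - \frac{1}{(t+t')^2} \bigg) = \frac{2 x x'}{(x-x')^2}.
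\]
Thus the expression~\eqref{eq:four} is holomorphic at $(a,a)$ in every case.
\end{proof}

\section{Removing the hypothesis} \label{sec:lle}

\subsection{The linear loop equations}

So far, we have commuted $\alpha_k$ with $M$. We now commute it with $e^{s \h M}$. Put $\varsigma_j = 2 \sinh(ju/2)$ and, for $k \neq 0$, define
\[
\E_k(u) = [z^k] \, \frac{\no{e^\phi}}{\varsigma_1}, \qquad \text{where} \quad \phi = \sum_{j \neq 0} \frac{\varsigma_j}{j} \, \alpha_j z^j.
\]
This is a power series in $u$ whose coefficients are operators of degree $-k$, and $\E_k(0) = \alpha_k$. We use the formula $\alpha_k e^{\tau M} = e^{\tau M} \E_k(k\tau)$, which is verified in Lemma~\ref{lem:conj} below.

\begin{proof}[Proof of Theorem~\ref{thm:lle}]
Define a linear operator by $Tf = Z^{-1} e^{s \h M} (Z_0 f)$. It does not involve $x$ or $z$, its matrix entries lie in $\C[s]((\h))$, and $T1 = 1$. By equation~\eqref{eq:L}, the series $T p_\nu$ solves $\partial_s f = Lf$ with initial value $p_\nu$. So $T$, like $L$, lowers neither the degree in $p$ nor the power of $\h$. We need nothing else about it.

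\emph{A formula for $A$.} Proposition~\ref{prop:cutjoin} and Lemma~\ref{lem:conj} give $\alpha_k Z = e^{s \h M} \E_k(ks\h) Z_0$. Since $\alpha_j Z_0 = q_j Z_0 / \h$ for $j \geq 1$, we obtain for $k \neq 0$ that
\begin{equation} \label{eq:Ak}
[x^k] A = T \, [z^k] \, \frac{1}{\varsigma_1} \exp \sum_{j \geq 1} \frac{\varsigma_j}{j} \Big( p_j z^{-j} + \frac{q_j z^j}{\h} \Big) \bigg|_{u = ks\h} = T \, [z^k] \, e^{ksP(z)} \Big( \frac{1}{ks\h} + R(ks, z) \Big),
\end{equation}
where $R$ is defined by
\[
1 + v \h R(v,z) = \frac{u}{\varsigma_1} \exp \sum_{j \geq 1} \Big( \frac{\varsigma_j}{j} \, p_j z^{-j} + \frac{\varsigma_j - ju}{j\h} \, q_j z^j \Big) \bigg|_{u = v\h}.
\]
The right side is a power series with constant term 1 in the monomials
\[
v^2 \h^2, \qquad v \h \, p_j z^{-j} \quad (j \geq 1), \qquad v^3 \h^2 z^j \quad (1 \leq j \leq d).
\]
If one of these has exponent $e$ in $v$, then its exponent in $\h$ is at least $e/2$ and its exponent in $z$ is less than $(e-1)d$. Hence $R = \sum c_{m,i,r,\nu} \, v^m z^i \h^r p_\nu$, summed over $r \geq 0$, partitions $\nu$, and
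\begin{equation} \label{eq:bounds}
0 \leq m \leq 2r+1, \qquad -|\nu| \leq i < md.
\end{equation}
For all integers $i$ and $k$, a change of variable in the residue gives the Lagrange formula
\[
[x^k] \, D^m \frac{z^i}{Q} = k^m \Res_{x=0} \, x^{-k} \frac{z^i}{Q} \frac{\dd x}{x} = k^m \, [z^k] \, z^i e^{ksP(z)}.
\]
As $1/Q = 1 + sDy$, it also gives $[z^k] \, e^{ksP(z)} = ks \, [x^k] \, y$ for $k \neq 0$. So equation~\eqref{eq:Ak} becomes
\begin{equation} \label{eq:A}
A = \frac{y}{\h} + \sum c_{m,i,r,\nu} \, \h^r \, (T p_\nu) \, (sD)^m \frac{z^i}{Q}.
\end{equation}
Here the coefficient of $x^0$ vanishes on both sides, because $i < 0$ whenever $m = 0$.

\emph{Poles in one variable.} Fix an admissible $s$ and suppose that $\chi = 2g-1+n > 0$. Let $f(z)$ be a Taylor coefficient in $\xx_S$ of $F_{g,n+1}(z, \zz_S)$. By \eqref{eq:expand}, \eqref{eq:bounds} and \eqref{eq:A}, the series $Df$ is a finite linear combination of functions $D^m(z^i/Q)$ with $m \leq 2\chi+1$ and $i < md$. So $\dd f = (Df) \, Q \, \dd z / z$ is a rational form, whose poles can lie only at 0, $\infty$ and the branch points.
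\begin{itemize}
\item At 0 it is regular, since $f$ is a power series.
\item At $\infty$ it is regular, since $D^m(z^i/Q) = O(z^{i-(m+1)d}) = O(z^{-d-1})$.
\item At a branch point, $Df$ has a pole of order at most $4\chi+3$, with odd principal part by Lemma~\ref{lem:odd}. So the negative powers of $t$ in $\dd f / \dd t = 2t \, (Df) / x$ are all even, and there is no residue.
\end{itemize}
Therefore $f$ lies in the finite-dimensional space $U$ of rational functions that have poles only at the branch points, of order at most $4\chi+1$ and with odd principal parts.

\emph{All variables.} Choose a linear projection $\pi \colon \C[[x]] \to U$ that depends on only finitely many Taylor coefficients. We have shown that $\pi$ fixes $F_{g,n+1}$ when applied in the first variable. By symmetry, it does so in every variable. Hence $F_{g,n+1} = \pi^{\otimes (n+1)} F_{g,n+1} \in U^{\otimes (n+1)}$, which gives the linear loop equations.
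\end{proof}

\begin{remark}
At $p = 0$, the coefficient of $\h$ in $R$ is $\frac{1}{24} \big( v^2 (z \partial_z)^2 P - v \big)$. Equation~\eqref{eq:A} then gives $F_{1,1} = \frac{s^2}{24} \big( D^2(zP') - DP \big)$, in agreement with the calculation in~\cite{do-kar}.
\end{remark}

\subsection{The conjugation formula}

The following formula is usually obtained from the boson--fermion correspondence~\cite{oko-pan, bdks1}. It can also be checked directly.

\begin{lemma} \label{lem:conj}
For $k \neq 0$, we have $e^{-\tau M} \alpha_k e^{\tau M} = \E_k(k\tau)$.
\end{lemma}

\begin{proof}
The left side is the unique power series solution of $\partial_\tau X = [X, M]$ with $X(0) = \alpha_k$. So it suffices to show that $[\E_k, M] = k \, \partial_u \E_k$, which follows from
\begin{equation} \label{eq:vertex}
[\no{e^\phi}, M] = \varsigma_1 \, z \partial_z \, \partial_u \big( \no{e^\phi} / \varsigma_1 \big).
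\end{equation}
Put $\beta_j = \alpha_j z^j$, and note that $M$ has the same expression in the $\beta_j$ as in the $\alpha_j$. Write $\no{e^\phi} = e^{\phi_-} e^{\phi_+}$, splitting $\phi$ according to the sign of $j$. For $j \geq 1$, we have $e^{\phi_+} \beta_{-j} = (\beta_{-j} + \varsigma_j) e^{\phi_+}$ and $\beta_j e^{\phi_-} = e^{\phi_-} (\beta_j + \varsigma_j)$. Use these to normally order both products in the commutator. The cubic terms cancel, and the left side of~\eqref{eq:vertex} is
\[
\no{e^\phi \bigg( \frac{1}{2} \sum_{i,j \in \mathbb{Z}} \varsigma_{i+j} \, \beta_i \beta_j + \frac{1}{2} \sum_{i,j \geq 1} \varsigma_i \varsigma_j \, (\beta_{i+j} - \beta_{-i-j}) \bigg)}.
\]
By the chain rule, the right side is
\[
\no{e^\phi \bigg( \sum_{i,j \in \mathbb{Z}} \varsigma_i \cosh \tfrac{ju}{2} \, \beta_i \beta_j + \sum_{m \geq 1} \varsigma_1 \, \partial_u \Big( \frac{\varsigma_m}{\varsigma_1} \Big) (\beta_m - \beta_{-m}) \bigg)}.
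\]
The quadratic terms agree because $\varsigma_{i+j} = \varsigma_i \cosh \frac{ju}{2} + \varsigma_j \cosh \frac{iu}{2}$. The linear terms agree because
\[
\frac{1}{2} \sum_{i=1}^{m-1} \varsigma_i \varsigma_{m-i} = \sum_{i=1}^{m-1} \Big( \cosh \tfrac{mu}{2} - \cosh \tfrac{(m-2i)u}{2} \Big) = m \cosh \tfrac{mu}{2} - \sinh \tfrac{mu}{2} \coth \tfrac{u}{2} = \varsigma_1 \, \partial_u \Big( \frac{\varsigma_m}{\varsigma_1} \Big). \qedhere
\]
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{abdks} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Symplectic duality via log topological recursion. arXiv:2405.10720.

\bibitem{bdklm} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'{n}ski and E.~Moskovsky. Double Hurwitz numbers: polynomiality, topological recursion and intersection theory. arXiv:2002.00900.

\bibitem{bor-eyn-ora} G.~Borot, B.~Eynard and N.~Orantin. Abstract loop equations, topological recursion and new applications. \emph{Commun. Number Theory Phys.} 9, 2015.

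\bibitem{bor-sha} G.~Borot and S.~Shadrin. Blobbed topological recursion: properties and applications. \emph{Math. Proc. Cambridge Philos. Soc.} 162, 2017.

\bibitem{bou-mar} V.~Bouchard and M.~Mari\~{n}o. Hurwitz numbers, matrix models and enumerative geometry. \emph{Proc. Sympos. Pure Math.} 78, 2008.

\bibitem{bdks1} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions. arXiv:2008.13123.

\bibitem{bdks2} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type. arXiv:2012.14723.

\bibitem{bdks3} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. Symplectic duality for topological recursion. arXiv:2206.14792.

\bibitem{do-kar} N.~Do and M.~Karev. Towards the topological recursion for double Hurwitz numbers. arXiv:1811.05107.

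\bibitem{dkps} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov and S.~Shadrin. Cut-and-join equation for monotone Hurwitz numbers revisited. arXiv:1807.04197.

\bibitem{dlps} P.~Dunin-Barkowski, D.~Lewa\'{n}ski, A.~Popolitov and S.~Shadrin. Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson--Pandharipande--Tseng formula. arXiv:1504.07440.

\bibitem{eyn-mul-saf} B.~Eynard, M.~Mulase and B.~Safnuk. The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~{n}o conjecture on Hurwitz numbers. arXiv:0907.5224.

\bibitem{eyn-ora} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.} 1, 2007.

\bibitem{fre-wan} I.~Frenkel and W.~Wang. Virasoro algebra and wreath product convolution. \emph{J. Algebra} 242, 2001.

\bibitem{gou-jac} I.~P.~Goulden and D.~M.~Jackson. Transitive factorisations into transpositions and holomorphic mappings on the sphere. \emph{Proc. Amer. Math. Soc.} 125, 1997.

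\bibitem{gou-jac-vak} I.~P.~Goulden, D.~M.~Jackson and R.~Vakil. Towards the geometry of double Hurwitz numbers. \emph{Adv. Math.} 198, 2005.

\bibitem{oko-pan} A.~Okounkov and R.~Pandharipande. The equivariant Gromov--Witten theory of $\mathbf{P}^1$. \emph{Ann. of Math.} 163, 2006.

\end{thebibliography}
\end{small}

\end{document}
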